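\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\HA}{\mathsf{HA}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\TPL}{\mathsf{TPL}}
\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\iGLC}{\mathsf{iGLC}}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\Subf}{\mathrm{Subf}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Pres}{\mathrm{Pres}}
\newcommand{\coNE}{\textsc{coNExpTime}}
\newcommand{\NE}{\textsc{NExpTime}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{G\"odel--Tarski Translation and the Complexity of the Provability Logic of Heyting Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
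\maketitle

\begin{abstract}
We prove that the provability logic of Heyting arithmetic $\HA$ is \coNE-complete, sharpening Mojtahedi's theorem that it is decidable~\cite{Mojtahedi22}.
The upper bound comes from a G\"odel--Tarski translation into $\PDL$, which we show to be faithful over a class of finite tree models, with countermodels of exponential size.
The $\Sigma_1$-provability logic of $\HA$~\cite{AM18} has the same complexity, and both logics are already hard on formulas $\Box A\to\Box B$ with $A,B$ box-free.
As an application, the logic of the true principles of $\HA$-provability is also \coNE-complete.
\end{abstract}

\section{Introduction}

Provability logic reads $\Box A$ as `$A$ is provable' and asks which modal principles a theory proves about itself. For Peano arithmetic the answer is the G\"odel--L\"ob logic $\mathsf{GL}$~\cite{Solovay76}, which is \textsc{PSpace}-complete~\cite{CZ97}. So are its polymodal extension $\mathsf{GLP}$~\cite{Shapirovsky08} and the interpretability logics $\mathsf{IL}$, $\mathsf{ILW}$ and $\mathsf{ILP}$~\cite{MPV19,Mikec23}. Heyting arithmetic behaves differently, because it can verify some of its own constructive closure properties. For instance, it validates Leivant's principle $\Box(x\vee y)\to\Box(\Box x\vee\Box y)$ and the formalised Markov rule $\Box\neg\neg\Box x\to\Box\Box x$. The first of these is not a theorem of $\mathsf{GL}$.

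Describing the resulting logic $\PL(\HA)$ took several decades. Visser~\cite{Visser02} and Iemhoff~\cite{Iemhoff03} organised its known principles around the notion of $\Sigma_1$-preservativity. Ardeshir and Mojtahedi~\cite{AM18} determined the logic $\PL_\Sigma(\HA)$ in which atoms range over $\Sigma_1$-sentences, and Visser and Zoethout~\cite{VZ19} gave a second proof. Finally, Mojtahedi~\cite{Mojtahedi22} axiomatised $\PL(\HA)$ and proved it decidable. As far as we know, the complexity of neither logic has been determined, and no elementary upper bound has been given for $\PL(\HA)$.

In this work we show that both logics are \coNE-complete (Corollary~\ref{cor:main}). We present the upper bound through a translation in the style of Santiago-Fern\'andez, Fern\'andez-Duque and Joosten~\cite{SFJ26} for constructive modal logics. They take classical models of propositional dynamic logic ($\PDL$) with an `intuitionistic' program $i$ and a `modal' program $a$. No interaction between the two is assumed, and the required interaction is produced by regular programs. We do the same with the master program $\pi:=(i\cup a)^*$, reading implication along $i^*$, the persistence of $\Sigma_1$-sentences along $\pi$, and provability along $\pi;a;\pi$.

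This translation does not by itself validate Leivant's principle, which depends on the possibility of joining models of $\HA$ under a new root. A finite model cannot be closed under that operation. We therefore ask only that each world can be given a set of \emph{types} which is closed under it, and call such models \emph{extensible}. Extensibility has witnesses that can be checked in exponential time. Figure~\ref{fig:overview} displays the reductions.

\begin{figure}[h]
\[
\begin{array}{c}
\text{false Henkin}\\ \text{formulas}
\end{array}
\xrightarrow[\text{Sec.~\ref{sec:lower}}]{\iota}\ \PL\
\xrightarrow[\text{Secs.~\ref{sec:subst}, \ref{sec:exact}}]{\tau}
\begin{array}{c}
\PDL\text{ over}\\ \text{extensible models}
\end{array}
\qquad
\PL\xrightarrow[\text{Sec.~\ref{sec:true}}]{\Box}\TPL
\]
\caption{The reductions. Both $\PL(\HA)$ and $\PL_\Sigma(\HA)$ are fragments of $\PL$.}
\label{fig:overview}
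\end{figure}

To turn an extensible countermodel into an arithmetical one, we construct a substitution into the $\Sigma_1$-provability logic (Proposition~\ref{prop:truth}). The strategy of reducing to the $\Sigma_1$ case through an extension property with parameters is Mojtahedi's~\cite{Mojtahedi22}, and our construction adapts an argument of Ghilardi~\cite{Ghilardi99}. Conversely, we select an exponential-size countermodel from a canonical structure (Proposition~\ref{prop:small}). Here we use Iemhoff's tight predecessors~\cite{Iemhoff01}, restricted to a finite set of formulas as in Je\v r\'abek's work on admissible rules~\cite{Jerabek07}. We do not assume the completeness theorem of~\cite{Mojtahedi22}, and a form of it is recovered along the way.

The lower bound resembles the `converse' translation of~\cite{SFJ26}, in which instances of excluded middle allow a constructive formula to be read classically. For $\PL(\HA)$ alone, hardness can also be deduced from known results: this logic encodes admissibility in intuitionistic logic~\cite{Iemhoff01,Iemhoff03}, which is \coNE-complete~\cite{Jerabek07}. Our reduction covers $\PL_\Sigma(\HA)$ as well. Lastly, we apply the method to the logic $\TPL$ of the principles that are true, rather than provable, under all realisations.

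We begin with the definitions and the arithmetical results on which we rely.

\subsection{Provability and preservativity in $\HA$}

The language $\mathcal L$ has infinitely many \emph{variables} $x$ and \emph{parameters} $p$, and is given by
\[
A:=\bot\mid x\mid p\mid A\wedge A\mid A\vee A\mid A\to A\mid\Box A.
\]
As usual, $\neg A:=A\to\bot$, $\top:=\neg\bot$, $\bigwedge\emptyset:=\top$ and $\bigvee\emptyset:=\bot$. The set of subformulas of $A$ is $\Subf(A)$. Parameters and formulas $\Box B$ are called \emph{rigid}. Derivability in intuitionistic propositional logic $\IPC$ treats boxed formulas as atoms.

A \emph{realisation} $\sigma$ maps variables to arithmetical sentences and parameters to $\Sigma_1$-sentences. It commutes with the connectives, and $\sigma(\Box A)$ is the standard $\Sigma_1$-sentence expressing $\HA\vdash\sigma(A)$.

\begin{definition}
$\PL$ is the set of $A\in\mathcal L$ such that $\HA\vdash\sigma(A)$ for every realisation $\sigma$. Its parameter-free fragment is $\PL(\HA)$, and its variable-free fragment is $\PL_\Sigma(\HA)$.
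\end{definition}

Write $\{G\}E:=E$ if $E$ is rigid or $\bot$, and $\{G\}E:=G\to E$ otherwise.

\begin{definition}
The relation $\rhd$ is the least binary relation on $\mathcal L$ such that:
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*,itemsep=0pt]
\item if $\IPC\vdash A\to B$, then $A\rhd B$;
\item if $A\rhd B$ and $B\rhd C$, then $A\rhd C$;
\item if $A\rhd B$ and $A\rhd C$, then $A\rhd(B\wedge C)$;
\item if $A\rhd C$ and $B\rhd C$, then $(A\vee B)\rhd C$;
\item if $A\rhd B$ and $S$ is rigid, then $(S\to A)\rhd(S\to B)$;
\item if $G=\bigwedge_{j=1}^{m}(E_j\to F_j)$ and $1\le m<l$, then
\[
\Big(G\to\bigvee_{j=m+1}^{l}E_j\Big)\rhd\bigvee_{j=1}^{l}\{G\}E_j;
\]
\item $A\rhd\Box A$ and $(\Box A\to A)\rhd A$;
\item if $(A\wedge B)\rhd C$, then $(\Box A\wedge\Box B)\rhd\Box C$.
\end{enumerate}
\end{definition}

For arithmetical sentences $\alpha,\beta$, let $\Pres(\alpha,\beta)$ formalise the statement `for every $\Sigma_1$-sentence $S$, if $\HA\vdash S\to\alpha$ then $\HA\vdash S\to\beta$'.

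\begin{theorem}[Visser~\cite{Visser02}; see also~\cite{Iemhoff03,Mojtahedi22}]\label{thm:visser}
The relation `$\HA\vdash\Pres(\sigma(A),\sigma(B))$ for every realisation $\sigma$' satisfies \textup{(P1)--(P7)}.
\end{theorem}

Visser's scheme (P6) is often stated for $l=m+2$, from which the general case follows by iteration. Taking $S$ to be $0=0$, we see that $\Pres(\sigma(A),\sigma(B))$ implies $\sigma(\Box A\to\Box B)$ in $\HA$. Since $\Box$ provably commutes with $\wedge$, and $\HA\vdash\alpha\to\beta$ yields $\HA\vdash\Pres(\alpha,\beta)$, the relation of Theorem~\ref{thm:visser} also satisfies (P8). It therefore contains $\rhd$. As $\HA$ is sound, we obtain the following.

\begin{corollary}\label{cor:sound}
If $A\rhd B$, then $\Box A\to\Box B\in\PL$, and $\HA\vdash\sigma(A)$ implies $\HA\vdash\sigma(B)$ for each realisation $\sigma$.
\end{corollary}

A box-free formula is \emph{NNIL} if no implication occurs in the antecedent of another. Visser~\cite{Visser02} associates to each box-free $C$ an NNIL formula $C^*$, with no new atoms, such that
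\begin{equation}\label{eq:star}
\IPC\vdash D\to C\iff\IPC\vdash D\to C^*\qquad\text{for all NNIL formulas }D.
\end{equation}
In particular $\IPC\vdash C^*\to C$. A variable-free $A$ can be written as $C(\vec p,\Box B_1,\dots,\Box B_m)$, where $C(\vec p,r_1,\dots,r_m)$ is box-free and the $r_j$ are auxiliary atoms. One then defines recursively
\[
A^+:=C^*(\vec p,\Box B_1^+,\dots,\Box B_m^+).
\]

The logic $\iGLC$ is intuitionistic $\mathsf{GL}$ with the scheme $A\to\Box A$. By an \emph{$\iGLC$-model} we mean a tuple $\mathcal M=\langle W,\le,\sqsubset,\|\cdot\|\rangle$ where $\langle W,\le\rangle$ is a finite poset, ${\sqsubset}\subseteq{<}$, $w\le u\sqsubset u'\le v$ implies $w\sqsubset v$, and $\|p\|$ is an upset for each parameter $p$. Forcing is intuitionistic, with $w\Vdash\Box B$ iff $v\Vdash B$ for all $v\sqsupset w$. These models validate $\iGLC$.

\begin{theorem}[Ardeshir and Mojtahedi~\cite{AM18}, Visser and Zoethout~\cite{VZ19}]\label{thm:sigma}
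For variable-free $A$, we have $A\in\PL_\Sigma(\HA)$ iff $\iGLC\vdash A^+$.
\end{theorem}

\section{Extensible models}\label{sec:models}

In this section we define the translation and the classical models over which it is to be read.

A \emph{tree model} $\mathfrak M$ is a finite tree $W$ with root $w_0$, together with an arbitrary classical valuation of the variables and parameters. Edges point away from the root, and each carries exactly one of the labels $i$ and $a$. We regard $\mathfrak M$ as a $\PDL$-model. Thus a program $\alpha$ built from $i,a$ by composition, union and iteration denotes a relation $\rho(\alpha)$, and $[\alpha]$ is the classical box for $\rho(\alpha)$. With $\pi=(i\cup a)^*$, put
\[
{\peq}:=\rho(i^*),\qquad{\le}:=\rho(\pi),\qquad{\sqsubset}:=\rho(\pi;a;\pi).
\]
Note that $\le$ and $\sqsubset$ automatically satisfy the frame conditions of an $\iGLC$-model.

\begin{definition}
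The translation $\tau$ commutes with $\bot,\wedge,\vee$, and
\begin{align*}
\tau(x)&:=[i^*]x, & \tau(A\to B)&:=[i^*]\big(\tau(A)\to\tau(B)\big),\\
\tau(p)&:=[\pi]p, & \tau(\Box A)&:=[\pi;a;\pi]\tau(A).
\end{align*}
\end{definition}

Throughout, $\Phi$ is a finite set of formulas closed under subformulas, and $n:=|\Phi|$. The intersection of the empty family of subsets of $\Phi$ is taken to be $\Phi$.

\begin{definition}
A \emph{type} is a set $s\subseteq\Phi$ such that $\bot\notin s$ and, whenever the displayed compound formula is in $\Phi$:
\begin{itemize}[itemsep=0pt]
\item $E\wedge F\in s$ iff $E\in s$ and $F\in s$;
\item $E\vee F\in s$ iff $E\in s$ or $F\in s$;
\item if $F\in s$ then $E\to F\in s$, and if $E,\,E\to F\in s$ then $F\in s$.
\end{itemize}
A type $s$ is \emph{tight under} $c\subseteq\Phi$ if $s\subseteq c$, and $E\in s$ for every implication $E\to F\in c\setminus s$.
\end{definition}

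Informally, $s$ is tight under $c$ if it can label a new root placed below points whose common formulas are $c$. Every type is tight under itself. In a tree model, we set
\[
t(w):=\{B\in\Phi\mid\mathfrak M,w\Vdash\tau(B)\}.
\]

\begin{lemma}[Persistence]\label{lem:persist}
Each $t(w)$ is a type, and it is tight under $\bigcap_{v\succ w}t(v)$. If $w\le v$, then every rigid formula of $t(w)$ is in $t(v)$.
\end{lemma}

\begin{proof}
The translation of a rigid formula starts with a box whose program begins with $\pi$, so it persists along $\le$. Every $\tau(B)$ is built by $\wedge,\vee$ from $\bot$, such formulas, and formulas starting with $[i^*]$, so it persists along $\peq$. It follows that $t(w)$ is a type contained in $\bigcap_{v\succ w}t(v)$. If $\tau(E\to F)$ fails at $w$ and holds at all $v\succ w$, the counterexample must be $w$ itself, so $E\in t(w)$.
\end{proof}

\begin{definition}
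A \emph{stock} for $\mathfrak M$ assigns a set $T(w)$ of types to each world, so that:
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=*,itemsep=0pt]
\item $t(w)\in T(w)$, and $w\le v$ implies $T(v)\subseteq T(w)$;
\item if $\Box B\in t(w)$, $w\sqsubset v$ and $s\in T(v)$, then $B\in s$;
\item for each $Y\subseteq T(w)$, possibly empty, some $s\in T(w)$ is tight under $\bigcap Y$ and has the same rigid formulas as $t(w)$.
\end{enumerate}
A tree model is \emph{$\Phi$-extensible} if it has a stock.
\end{definition}

The members of $T(w)$ need not be realised in $\mathfrak M$, which is what allows the models to stay small.

\begin{example}
Suppose that $\Phi$ contains Leivant's principle and $T$ is a stock. Let $\Box(x\vee y)\in t(w)$ and $w\sqsubset v$. By \textup{(S3)}, some $s\in T(v)$ is contained in $\bigcap T(v)$. By \textup{(S2)} it contains $x\vee y$, and hence, say, $x$. By \textup{(S1)} we get $x\in t(u)$ for all $u\ge v$, so $\Box x\in t(v)$. Thus $\Box(\Box x\vee\Box y)\in t(w)$.
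\end{example}

\section{Relating to the literature: the $\Sigma_1$-provability logic}

We next put Theorem~\ref{thm:sigma} in a form that does not mention $A^+$. This is a variant of the connection between NNIL formulas and submodels found in~\cite{NNIL95}.

\begin{definition}
A \emph{chart} over an $\iGLC$-model $\mathcal M$ is a finite poset $K$ with a monotone map $f\colon K\to\langle W,\le\rangle$. For variable-free formulas, we define $k\models A$ on all charts simultaneously:
\begin{itemize}[itemsep=0pt]
\item $k\models p$ iff $f(k)\in\|p\|$;
\item $\bot,\wedge,\vee,\to$ have their intuitionistic clauses in $K$;
\item $k\models\Box B$ iff $k'\models B$ for every chart $(K',f')$ and every $k'\in K'$ with $f(k)\sqsubset f'(k')$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:charts}
If $A\in\PL_\Sigma(\HA)$, then $A$ holds at every point of every chart over every $\iGLC$-model.
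\end{proposition}

\begin{proof}
By changing the valuation of parameters that do not occur in $A$, we may assume that each world $u$ has a \emph{name}, that is, a parameter true exactly at the worlds $\ge u$. We claim that, for all variable-free $B$ and all $w$,
\[
w\Vdash B^+\iff k\models B\text{ for all charts $(K,f)$ and all $k$ with }f(k)\ge w.
\]
Together with Theorem~\ref{thm:sigma}, this proves the proposition.

We use induction on modal depth. Write $B=C(\vec p,\Box B_1,\dots,\Box B_m)$ as in the definition of $B^+$, and interpret $r_j$ in $\mathcal M$ as $\Box B_j^+$. By the inductive hypothesis, $k\models\Box B_j$ iff $f(k)\Vdash r_j$. So it suffices to prove the claim with $C^*$ and $C$ in place of $B^+$ and $B$, treating the $r_j$ as parameters.

For the left to right direction, note that $k$ and $f(k)$ agree on implication-free formulas. By induction and monotonicity of $f$, it follows that $f(k)\Vdash D$ implies $k\models D$ for each NNIL formula $D$. Hence, if $w\Vdash C^*$ and $f(k)\ge w$, then $k\models C^*$, and so $k\models C$.

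For the converse, let $Z$ consist of the names and the atoms of $C$, and let $Z_u$ be the set of those true at $u$. Because of the names, $Z_u\subseteq Z_v$ iff $u\le v$. Put
\[
D:=\bigwedge\Big\{\bigwedge X\to\bigvee(Z\setminus X)\ \Big|\ X\subseteq Z,\ X\ne Z_u\text{ for all }u\ge w\Big\}.
\]
This formula is NNIL and holds at $w$. In a finite Kripke model of $D$, the atoms of $Z$ true at a point $k$ form a set $Z_{f(k)}$ with $f(k)\ge w$, and $f$ is monotone. The model is thus a chart, and satisfies $C$ by assumption. The finite model property gives $\IPC\vdash D\to C$. By~\eqref{eq:star} we get $\IPC\vdash D\to C^*$, so $w\Vdash C^*$.
\end{proof}

\section{Translating countermodels into the $\Sigma_1$-provability logic}\label{sec:subst}

In this section we show that $\tau$ is \emph{correct}: a formula whose translation fails in an extensible model is not in $\PL$.

Fix a tree model $\mathfrak M$ with a stock $T$, and distinct parameters $q_w\notin\Phi$ for $w\in W$. Let $\mathfrak M^\Sigma$ be the $\iGLC$-model on $\langle W,\le,\sqsubset\rangle$ with
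\[
\|q_w\|:=\{v\mid w\le v\},\qquad\|p\|:=\{w\mid p\in t(w)\}\text{ for }p\in\Phi,
\]
and all other parameters false. For each $w$, the set $K_w:=\{v\mid w\peq v\}$, ordered by $\peq$ and equipped with the inclusion map, is a chart over $\mathfrak M^\Sigma$.

The difficulty is that the box quantifies over infinitely many charts. We must label all of them with types from the stock, and the labelling must be given by formulas that do not depend on the chart. Call $(w,s)$ a \emph{move} if $s\in T(w)$ and $s$ has the same rigid formulas as $t(w)$.

\begin{lemma}\label{lem:label}
There are box-free formulas $D_B$ $(B\in\Phi)$ in the parameters $q_w$ such that, on every chart $(K,f)$ over $\mathfrak M^\Sigma$, the sets $\lambda(k):=\{B\in\Phi\mid k\models D_B\}$ satisfy:
\begin{enumerate}[itemsep=0pt]
\item\label{it:move} $(f(k),\lambda(k))$ is a move;
\item\label{it:tight} $\lambda(k)$ is tight under $\bigcap_{k'>k}\lambda(k')$;
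\item\label{it:id} if the chart is some $K_w$, then $\lambda(v)=t(v)$ for all $v\in K_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We label the points of a chart in stages. At each stage the labelled points form an upset $O$, initially empty, on which \ref{it:move} and~\ref{it:tight} hold. Labels are never changed. Put
\[
c(k):=\bigcap\{\lambda(k')\mid k'\ge k,\ k'\in O\}.
\]
To \emph{play} the move $(w,s)$ is to give the label $s$, simultaneously, to all $k\notin O$ such that
\begin{equation}\label{eq:play}
f(k')=w\text{ and $s$ is tight under }c(k'),\quad\text{for all $k'\ge k$ with }k'\notin O.
\end{equation}
The labelled points again form an upset, and \ref{it:move} is preserved. For a newly labelled $k$, the intersection in~\ref{it:tight} is the old value of $c(k)$ if no $k'>k$ is newly labelled, and it is $s$ otherwise. So \ref{it:tight} is preserved too.

Let $h$ be the height of $W$. We first play $(w,t(w))$ for every $w\in W$, in order of decreasing depth. We then play $n+h+1$ \emph{rounds}, each consisting of all moves in some fixed order. This sequence does not depend on the chart.

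\smallskip\noindent\emph{Item \ref{it:id} holds.} A point $v\in K_w$ can only be labelled by a move with first component $v$, and the first such move is $(v,t(v))$. When it is played, all $u\succ v$ are inductively labelled by $t(u)$. By Lemma~\ref{lem:persist}, the move labels $v$.

\smallskip\noindent\emph{Every point gets a label.} For unlabelled $k$, let $\mu(k):=|c(k)|+\mathrm{depth}(f(k))$, so that $0\le\mu(k)\le n+h$. The set $c(k)$ can only shrink as moves are played. It suffices to show that if $\mu\le M$ on all unlabelled points at the start of a round, then $\mu<M$ on all unlabelled points at its end.

Suppose instead that $k$ is unlabelled at the end, with $\mu(k)=M$. Then $c:=c(k)$ is constant during the round. Let $w:=f(k)$. At any stage of the round, an unlabelled $k'\ge k$ satisfies $c(k')\supseteq c$, $f(k')\ge w$ and $\mu(k')\le M$. Hence $c(k')=c$ and $f(k')=w$. By item~\ref{it:move} and (S1), $c$ is the intersection of a subset of $T(w)$. By (S3), there is a move $(w,s)$ with $s$ tight under $c$. This move labels $k$, a contradiction.

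\smallskip\noindent\emph{The labelling is definable.} At each stage we keep formulas $o$ and $D_B$ that define, on every chart, the sets $O$ and $\{k\in O\mid B\in\lambda(k)\}$. Initially all of them are $\bot$. Note that $B\in c(k)$ iff $k\models o\to D_B$. For a move $(w,s)$, let $I:=\{E\to F\in\Phi\setminus s\mid E\notin s\}$, so that $s$ is tight under a set $c$ iff $s\subseteq c$ and $I\cap c=\emptyset$. Put
\[
\delta:=q_w\wedge\bigwedge_{B\in s}(o\to D_B)\wedge\bigwedge_{v\not\le w}(q_v\to o)\wedge\bigwedge_{B\in I}\big((o\to D_B)\to o\big).
\]
The first two conjuncts hold at $k$ iff $f(k)\ge w$ and $s\subseteq c(k)$, and these properties persist upwards. The last two hold at $k$ iff every $k'\ge k$ outside $O$ satisfies $f(k')\le w$ and $I\cap c(k')=\emptyset$. So for $k\notin O$, we have $k\models\delta$ iff \eqref{eq:play} holds. For $k\in O$, $k\models\delta$ implies $s\subseteq\lambda(k)$. We may therefore replace $o$ by $o\vee\delta$, and $D_B$ by $D_B\vee\delta$ for each $B\in s$. The final formulas $D_B$ are as required.
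\end{proof}

Let $\theta$ be the substitution that sends each variable $x\in\Phi$ to $D_x$ and fixes all parameters. Its size is irrelevant, as the decision procedure never computes it.

\begin{proposition}\label{prop:truth}
For every $B\in\Phi$ and every point $k$ of every chart over $\mathfrak M^\Sigma$, we have $k\models\theta(B)$ iff $B\in\lambda(k)$.
\end{proposition}

\begin{proof}
We use induction on $B$, for all charts at once. Variables are covered by the definition of $\theta$, and parameters by Lemma~\ref{lem:label}.\ref{it:move}. The cases of $\bot,\wedge,\vee$ hold because labels are types.

\smallskip\noindent($E\to F$): By Lemma~\ref{lem:label}.\ref{it:tight}, $\lambda$ is monotone. So if $E\to F\in\lambda(k)$, then every $k'\ge k$ with $E\in\lambda(k')$ has $F\in\lambda(k')$. If $E\to F\notin\lambda(k)$, choose $k'\ge k$ maximal with $E\to F\notin\lambda(k')$. Tightness gives $E\in\lambda(k')$, and $F\notin\lambda(k')$ since $\lambda(k')$ is a type. In both cases the inductive hypothesis yields the claim.

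\smallskip\noindent($\Box E$): Let $w:=f(k)$. By Lemma~\ref{lem:label}.\ref{it:move}, $\Box E\in\lambda(k)$ iff $\Box E\in t(w)$. Suppose that $\Box E\in t(w)$, and let $k'$ be a point of a chart $(K',f')$ with $w\sqsubset f'(k')$. Its label is in $T(f'(k'))$, and so contains $E$ by (S2). Hence $k'\models\theta(E)$, and we conclude that $k\models\Box\theta(E)$. If $\Box E\notin t(w)$, the definition of $\tau$ gives $v\sqsupset w$ with $E\notin t(v)$. By Lemma~\ref{lem:label}.\ref{it:id}, $\theta(E)$ fails at $v$ in the chart $K_v$, so $k\not\models\Box\theta(E)$.
\end{proof}

\begin{theorem}\label{thm:correct}
If $A\in\Phi\cap\PL$, then $\tau(A)$ holds at the root of every $\Phi$-extensible model.
\end{theorem}

\begin{proof}
If $\sigma$ is a realisation, so is $\sigma\circ\theta$. Hence $\theta(A)\in\PL_\Sigma(\HA)$. By Proposition~\ref{prop:charts}, $\theta(A)$ holds at $w_0$ in the chart $K_{w_0}$. By Proposition~\ref{prop:truth} and Lemma~\ref{lem:label}.\ref{it:id}, we get $A\in t(w_0)$.
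\end{proof}

\section{Translating $\PL$ into $\PDL$ over small models}\label{sec:exact}

We now show that $\tau$ is also \emph{exact}: every formula outside $\PL$ has an extensible countermodel, and indeed one of exponential size.

A \emph{theory} is a subset of $\mathcal L$ closed under $\IPC$-derivability, and $\Gamma+A:=\{B\mid A\to B\in\Gamma\}$ is the theory generated by a theory $\Gamma$ and $A$. A theory is \emph{prime} if it omits $\bot$ and contains a disjunct of each disjunction it contains. Recall that a theory omitting $C$ extends to a maximal one omitting $C$, which is prime. A theory is \emph{closed} if it contains $B$ whenever it contains some $A\rhd B$, and \emph{saturated} if it is closed and prime. By (P1)--(P3), every set $\{B\mid A\rhd B\}$ is a closed theory.

\begin{lemma}\label{lem:closed}
Let $\Theta$ be a closed theory.
\begin{enumerate}[itemsep=0pt]
\item\label{it:add} If $S$ is rigid, then $\Theta+S$ is closed.
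\item\label{it:lind} If $J\ne\emptyset$ is closed under $\vee$ and disjoint from $\Theta$, then some saturated $\Theta'\supseteq\Theta$ is disjoint from $J$. In particular, if $C\notin\Theta$, then some saturated extension of $\Theta$ omits $C$.
\item\label{it:box} The set $\Theta_\Box:=\{C\mid\Box C\in\Theta\}$ contains $\Theta$. If $\Box B\notin\Theta$, then some saturated $\Theta'\supseteq\Theta_\Box$ contains $\Box B$ and omits $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~\ref{it:add} is (P5).

For item~\ref{it:lind}, use Zorn's lemma to choose a maximal closed $\Theta'\supseteq\Theta$ disjoint from $J$. It omits $\bot$ since $J\neq\emptyset$. Suppose that $A_1\vee A_2\in\Theta'$ and $A_1,A_2\notin\Theta'$. The set of $C$ such that $(D\wedge A_j)\rhd C$ for some $D\in\Theta'$ is a closed theory properly extending $\Theta'$. So there are $D_j\in\Theta'$ and $C_j\in J$ with $(D_j\wedge A_j)\rhd C_j$. By (P1), (P2) and (P4),
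\[
\big(D_1\wedge D_2\wedge(A_1\vee A_2)\big)\rhd(C_1\vee C_2).
\]
Thus $C_1\vee C_2\in\Theta'\cap J$, a contradiction. For the special case, take $J:=\{D\mid\IPC\vdash D\to C\}$.

For item~\ref{it:box}, (P7) gives $\Theta\subseteq\Theta_\Box$. By (P8), $\Theta_\Box$ is closed under $\wedge$ and $\rhd$, so it is a closed theory. It omits $B$, and hence omits $\Box B\to B$ by (P7). So $\Theta_\Box+\Box B$ omits $B$. It is closed by item~\ref{it:add}, and we apply item~\ref{it:lind}.
\end{proof}

The stocks will be the sets of types
\[
\Ty(\Theta):=\{\Gamma\cap\Phi\mid\Gamma\supseteq\Theta\text{ is a prime theory}\}.
\]
Visser's scheme is used only in the next lemma.

\begin{lemma}[Extension]\label{lem:ext}
Let $\Theta$ be saturated and $Y\subseteq\Ty(\Theta)$. Then some $s\in\Ty(\Theta)$ is tight under $\bigcap Y$ and has the same rigid formulas as $\Theta\cap\Phi$.
\end{lemma}

\begin{proof}
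Put $c:=\bigcap Y$ and
\[
N:=\{\bot\}\cup(\Phi\setminus c)\cup\{S\in\Phi\setminus\Theta\mid S\text{ is rigid}\},\qquad G:=\bigwedge_{E\in N}\Big(E\to\bigwedge c\Big).
\]
We check that $\{G\}E\notin\Theta$ for each $E\in N$. This is clear if $E$ is $\bot$ or a rigid formula outside $\Theta$. If $E\in\Phi\setminus c$, then some prime $\Delta\supseteq\Theta$ contains $c$ and omits $E$. Then $G\in\Delta$, so neither $E$ nor $G\to E$ is in $\Delta$, and thus neither is in $\Theta$.

Since $\Theta$ is saturated, (P6) now gives $G\to\bigvee N\notin\Theta$. Let $\Gamma\supseteq\Theta+G$ be a maximal theory omitting $\bigvee N$, and put $s:=\Gamma\cap\Phi\in\Ty(\Theta)$. As $\Gamma$ is disjoint from $N$, we have $s\subseteq c$, and $s$ has the required rigid formulas. For tightness, let $E\to F\in c$ and $E\notin s$. By maximality, $E\to\bigvee N\in\Gamma$. Using $G$, we obtain $E\to(E\to F)\in\Gamma$, and therefore $E\to F\in s$.
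\end{proof}

Call $(\Theta,\Gamma)$ a \emph{matched pair} if $\Theta$ is saturated, $\Gamma\supseteq\Theta$ is prime, and both contain the same rigid formulas of $\Phi$.

\begin{proposition}\label{prop:small}
For every matched pair $(\Theta,\Gamma)$, there is a tree model with at most $(n+1)^{n^2+2n}$ worlds and a stock $T$, such that $t(w_0)=\Gamma\cap\Phi$ and $T(w_0)=\Ty(\Theta)$. If $\Gamma$ is maximal consistent, then $w_0$ has no $i$-child.
\end{proposition}

\begin{proof}
We build a tree whose nodes $w$ carry matched pairs $(\Theta_w,\Gamma_w)$, starting with $(\Theta,\Gamma)$ at the root. The children of $w$ are as follows.
\begin{itemize}
\item For each $E\to F\in\Phi\setminus\Gamma_w$ with $E\notin\Gamma_w$, choose a prime $\Gamma'\supseteq\Gamma_w+E$ omitting $F$. Add to $\Theta_w$ the finitely many rigid formulas of $\Gamma'\cap\Phi$. By Lemma~\ref{lem:closed}.\ref{it:add}, the result is a closed theory contained in $\Gamma'$. By Lemma~\ref{lem:closed}.\ref{it:lind} with $J=\mathcal L\setminus\Gamma'$, it extends to a saturated $\Theta'\subseteq\Gamma'$. Add an $i$-child carrying $(\Theta',\Gamma')$.
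\item For each $\Box B\in\Phi\setminus\Gamma_w$, apply Lemma~\ref{lem:closed}.\ref{it:box} to $\Theta_w$, obtaining $\Theta'$. Add an $a$-child carrying $(\Theta',\Theta')$.
\end{itemize}
The first clause never applies when $\Gamma_w$ is maximal consistent.

The theories $\Theta_w$ increase along all edges, and each $a$-edge adds a formula of $\Phi$ to them. So a branch has at most $n$ edges labelled $a$. Each $i$-edge strictly enlarges $\Gamma_w\cap\Phi$, so at most $n$ consecutive edges are labelled $i$. The height is thus at most $n^2+2n$. Since each node has at most $n$ children, the size bound follows.

Observe also that
\begin{equation}\label{eq:boxes}
\Box B\in\Gamma_w\cap\Phi\text{ and }w\sqsubset v\quad\text{imply}\quad B\in\Theta_v.
\end{equation}
Indeed, let $w\le u$ and $u'\le v$, where $u'$ is an $a$-child of $u$. Then $\Box B\in\Theta_w\subseteq\Theta_u$, so $B\in\Theta_{u'}\subseteq\Theta_v$.

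Make an atom true at $w$ iff it lies in $\Gamma_w$. We show by induction on $B\in\Phi$ that $w\Vdash\tau(B)$ iff $B\in\Gamma_w$. Membership in $\Gamma_w$ persists along $\peq$, and for parameters of $\Phi$ it persists along $\le$. This settles the atoms, and primeness settles $\bot,\wedge,\vee$. An implication in $\Gamma_w$ lies in $\Gamma_v$ for all $v\succcurlyeq w$, where modus ponens applies. An implication $E\to F\notin\Gamma_w$ is refuted at $w$ itself if $E\in\Gamma_w$, and at an $i$-child otherwise. For boxes, one direction is~\eqref{eq:boxes}, and the other is witnessed by an $a$-child.

Thus $t(w)=\Gamma_w\cap\Phi$. Put $T(w):=\Ty(\Theta_w)$. Then (S1) holds because $\Theta_w\subseteq\Gamma_w$ and the $\Theta_w$ increase, (S2) follows from~\eqref{eq:boxes}, and (S3) is Lemma~\ref{lem:ext}.
\end{proof}

Correctness and exactness combine into the following characterisation. The equivalence of its first two items is a form of Mojtahedi's completeness theorem~\cite{Mojtahedi22}.

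\begin{theorem}\label{thm:equiv}
Let $A\in\mathcal L$, $\Phi=\Subf(A)$ and $n=|\Phi|$. The following are equivalent:
\begin{enumerate}[itemsep=0pt]
\item $\top\rhd A$;
\item $A\in\PL$;
\item $\tau(A)$ holds at the root of every $\Phi$-extensible model;
\item $\tau(A)$ holds at the root of every $\Phi$-extensible model with at most $(n+1)^{n^2+2n}$ worlds.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1 implies 2 by Corollary~\ref{cor:sound}, item 2 implies 3 by Theorem~\ref{thm:correct}, and 3 trivially implies 4. If 1 fails, the closed theory $\{B\mid\top\rhd B\}$ extends to a saturated $\Theta$ omitting $A$. Proposition~\ref{prop:small}, applied to $(\Theta,\Theta)$, shows that 4 fails.
\end{proof}

\subsection{Upper bounds for the provability logics}

It remains to see that a stock can be verified quickly, although (S3) ranges over doubly exponentially many sets $Y$.

\begin{theorem}\label{thm:upper}
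$\PL$, $\PL(\HA)$ and $\PL_\Sigma(\HA)$ are in \coNE.
\end{theorem}

\begin{proof}
To certify $A\notin\PL$, guess a tree model within the bound of Theorem~\ref{thm:equiv}, with its valuation restricted to the atoms of $A$, and guess a set $T(w)$ of at most $2^n$ types for each world. The sets $t(w)$ can be computed, and the conditions $A\notin t(w_0)$, (S1) and (S2) checked, in time polynomial in the size of these data and of $A$.

Condition (S3) depends on $Y$ only through $\bigcap Y$. To list these intersections, start with the family $\{\Phi\}$ and, for each $s\in T(w)$ in turn, add the intersections of $s$ with all current members. The family never has more than $2^n$ members, so (S3) is checked in time $2^{O(n)}$ per world. The total time is $2^{O(|A|^2\log|A|)}$.
\end{proof}

\section{Translating Henkin formulas into $\PL$}\label{sec:lower}

For the lower bound, let $Z=\{x_1,\dots,x_m,y_1,\dots,y_{m'}\}$. A \emph{Henkin formula} is a classical formula $\psi$ built by $\wedge,\vee$ from literals $\ell^j$, where $j\in\{1,2\}$ and $\ell$ is $z$ or $\neg z$ for some $z\in Z$. It is evaluated on two assignments to $Z$, with $\ell^j$ referring to the $j$-th one. We call $\psi$ \emph{true} if there are $g_1,g_2\colon\{0,1\}^m\to\{0,1\}^{m'}$ such that
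\begin{equation}\label{eq:henkin}
\psi\text{ holds on }\big(b_1,g_1(b_1)\big),\ \big(b_2,g_2(b_2)\big)\quad\text{for all }b_1,b_2\in\{0,1\}^m.
\end{equation}
Truth of Henkin formulas is \NE-hard (cf.~\cite{PR79}). Indeed, consider the problem of tiling an exponential torus with a given initial segment~\cite{BGG97}. Let $b_j$ code a cell and $g_j(b_j)$ a tile. A formula of polynomial size expresses that the values are tiles, that equal cells receive equal tiles, that adjacent cells receive matching tiles, and that the initial segment is respected.

We represent the $j$-th assignment by a point marked with a new atom $e_j$. Let $\bar\psi$ result from $\psi$ by replacing each $\ell^j$ with $e_j\to\ell$. This formula behaves classically under the following relativised form of excluded middle:
\[
\mathrm{EM}:=\bigwedge_{j\in\{1,2\}}\ \bigwedge_{z\in Z}\big((e_j\to z)\vee(e_j\to\neg z)\big).
\]
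The extension lemma will supply a point satisfying $\mathrm{EM}$ below any two maximal points marked $e_1$ and $e_2$. To generate all arguments $b_j$, we use a branching formula in the style of \v Svejdar~\cite{Svejdar03}, with new atoms $d_1,\dots,d_m$.

\begin{definition}
Set $\iota(\psi):=\Box A_\psi\to\Box B_0$, where
\begin{align*}
A_\psi&:=\neg(e_1\wedge e_2)\wedge\big(\mathrm{EM}\to(\neg e_1\vee\neg e_2\vee\bar\psi)\big),\\
B_m&:=\neg e_1\vee\neg e_2,\\
B_{l-1}&:=(B_l\to d_l)\to\big((x_l\to d_l)\vee(\neg x_l\to d_l)\big)\qquad(1\le l\le m),
\end{align*}
and all atoms are variables. The formula $\iota_\Sigma(\psi)$ is defined in the same way, with all atoms parameters.
\end{definition}

Both formulas are computable from $\psi$ in polynomial time.

\begin{proposition}\label{prop:false}
If $\iota(\psi)\notin\PL$, then $\psi$ is true.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:sound}, $A_\psi\rhd B_0$ fails. So by Lemma~\ref{lem:closed}, some saturated $\Theta$ contains $A_\psi$ and omits $B_0$.

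If a theory $\Delta$ omits $B_{l-1}$ and $\ell\in\{x_l,\neg x_l\}$, then $\Delta+(B_l\to d_l)+\ell$ omits $d_l$, and hence omits $B_l$. By induction, for each $b\in\{0,1\}^m$ some extension of $\Theta$ contains the literals describing $b$ and omits $\neg e_1\vee\neg e_2$. For each $j$, it extends to a maximal consistent theory $\Gamma_b^j$ containing $e_j$. Let $g_j(b)$ record which of $y_1,\dots,y_{m'}$ belong to $\Gamma^j_b$.

Fix $b_1,b_2$. Put $\Gamma^j:=\Gamma^j_{b_j}$, $\Phi:=\Subf(A_\psi)$ and $c:=\Gamma^1\cap\Gamma^2\cap\Phi$. By Lemma~\ref{lem:ext}, some $s\in\Ty(\Theta)$ is tight under $c$, and $A_\psi\in s$. Since $\neg(e_1\wedge e_2)\in\Theta$, we have $\neg e_j\in\Gamma^{3-j}$, while $e_j\in\Gamma^j$. So neither $e_j$ nor $\neg e_j$ is in $c$, or in $s$. For each literal $\ell$, tightness then gives
\[
e_j\to\ell\in s\iff e_j\to\ell\in c\iff\ell\in\Gamma^j.
\]
Hence $\mathrm{EM}\in s$, and therefore $\bar\psi\in s$. As $s$ is a type, the displayed equivalences show that $\psi$ holds on the assignments determined by $\Gamma^1$ and $\Gamma^2$. This is~\eqref{eq:henkin}.
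\end{proof}

\begin{proposition}\label{prop:true}
If $\psi$ is true, then $\iota_\Sigma(\psi)\notin\PL$.
\end{proposition}

\begin{proof}
Let $g_1,g_2$ satisfy~\eqref{eq:henkin}. Order the binary strings of length at most $m$ by extension. Place two leaves $(b,1)$ and $(b,2)$ above each string $b$ of length $m$, and a new root $r$ below the empty string. Put $w\sqsubset v$ iff $w=r\ne v$.

Make $x_l$ true exactly at the strings whose $l$-th bit is $1$ and at the leaves above them. The atoms $e_1,e_2,y_1,\dots,y_{m'}$ are true only at leaves: among them, $(b,j)$ satisfies just $e_j$ and the atoms prescribed by $g_j(b)$. For $l=m,\dots,1$ in turn, make $d_l$ true exactly where $B_l$ is forced. This defines an $\iGLC$-model.

By downward induction on $l$, no string of length $l$ forces $B_l$. So $B_0$ fails at the empty string in the identity chart, and $\Box B_0$ fails at $r$ in that chart.

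On the other hand, $A_\psi$ holds at every point of every chart $(K,f)$. Its first conjunct is clear. Suppose that $k\models\mathrm{EM}$ and $k\not\models\neg e_1\vee\neg e_2$. Choose $k_j\ge k$ with $k_j\models e_j$, so that $f(k_j)=(b_j,j)$ for some $b_j$. If $\ell$ is true under $(b_j,g_j(b_j))$, then the opposite literal fails at $k_j$, so $\mathrm{EM}$ yields $k\models e_j\to\ell$. By~\eqref{eq:henkin}, we get $k\models\bar\psi$.

Thus $\iota_\Sigma(\psi)$ fails at $r$ in the identity chart, and Proposition~\ref{prop:charts} applies.
\end{proof}

\begin{theorem}\label{thm:lower}
$\PL(\HA)$ and $\PL_\Sigma(\HA)$ are \coNE-hard, even on formulas $\Box A\to\Box B$ with $A,B$ box-free.
\end{theorem}

\begin{proof}
If $\psi$ is false, then $\iota(\psi)\in\PL$ by Proposition~\ref{prop:false}. This implies that its instance $\iota_\Sigma(\psi)$ is in $\PL$, which in turn implies that $\psi$ is false, by Proposition~\ref{prop:true}. So the three conditions are equivalent.
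\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} give our main result.

\begin{corollary}\label{cor:main}
$\PL(\HA)$, $\PL_\Sigma(\HA)$ and $\PL$ are \coNE-complete.
\end{corollary}

\section{An application: the true principles of provability}\label{sec:true}

Solovay's second theorem~\cite{Solovay76} describes the principles of provability in Peano arithmetic that hold in the standard model. Its counterpart for $\HA$ concerns the set
\[
\TPL:=\{A\in\mathcal L\mid\mathbb N\models\sigma(A)\text{ for every realisation }\sigma\}.
\]
This set contains, for example, reflection and the disjunction property $\Box(x\vee y)\to(\Box x\vee\Box y)$. In this section only, we use one more result from the literature.

\begin{theorem}[Mojtahedi~\cite{Mojtahedi21}]\label{thm:hard}
A variable-free formula is in $\TPL$ iff it follows in classical propositional logic from $\PL_\Sigma(\HA)$ together with the variable-free formulas $\Box B\to B$.
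\end{theorem}

Call a $\Phi$-extensible model \emph{reflexive} if $w_0$ has no $i$-child and there is a stock $T$ such that
\begin{equation}\label{eq:refl}
\Box B\in t(w_0)\text{ and }s\in T(w_0)\quad\text{imply}\quad B\in s.
\end{equation}

\begin{proposition}\label{prop:tpl}
Let $\Phi=\Subf(A)$. Then $A\notin\TPL$ iff $\tau(A)$ fails at the root of some reflexive $\Phi$-extensible model. The model can be chosen with at most $(n+1)^{n^2+2n}$ worlds.
\end{proposition}

\begin{proof}
Suppose that $\mathbb N\not\models\sigma(A)$, and put
\[
\Theta:=\{B\mid\HA\vdash\sigma(B)\},\qquad\Gamma:=\{B\mid\mathbb N\models\sigma(B)\}.
\]
The theory $\Theta$ is closed by Corollary~\ref{cor:sound}, and prime because $\HA$ is consistent and has the disjunction property. The theory $\Gamma$ is maximal consistent. Since $\HA$ is sound and $\Sigma_1$-complete, $(\Theta,\Gamma)$ is a matched pair. Moreover, $\Box B\in\Gamma$ implies $B\in\Theta$. Hence the model of Proposition~\ref{prop:small} is reflexive, and it refutes $\tau(A)$ at the root.

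Conversely, let $\mathfrak M$ be reflexive with $A\notin t(w_0)$. Construct $\theta$ as in Section~\ref{sec:subst} from a stock satisfying~\eqref{eq:refl}. Suppose that $A\in\TPL$. Then $\theta(A)\in\TPL$, so by Theorem~\ref{thm:hard} it follows classically from $\PL_\Sigma(\HA)$ and finitely many, say $m$, reflection formulas.

Extend $\mathfrak M^\Sigma$ by new worlds $u_m<\dots<u_0<w_0$, each with the valuation of $w_0$, and put $u_j\sqsubset v$ iff $u_j<v$. The result is an $\iGLC$-model $\mathcal N$. Let $g$ send each $u_j$ to $w_0$ and fix $W$. If $(K,f)$ is a chart over $\mathcal N$, then $(K,g\circ f)$ is a chart over $\mathfrak M^\Sigma$ with the same valuation, and we give $K$ its labelling $\lambda$.

The induction of Proposition~\ref{prop:truth} applies to charts over $\mathcal N$. The only new case is that of $\Box E$ at a point $k$ with $f(k)=u_j$, where $\Box E\in\lambda(k)$ iff $\Box E\in t(w_0)$. All labels lie in $T(w_0)$ by (S1). So if $\Box E\in t(w_0)$, then all labels contain $E$ by~\eqref{eq:refl}, and $k\models\Box\theta(E)$. Otherwise, some $v\in W$ has $E\notin t(v)$. Since $u_j\sqsubset v$, the chart $K_v$ shows that $k\not\models\Box\theta(E)$.

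Now consider the $m+1$ one-point charts with images $u_0,\dots,u_m$. Forcing in them is classical, and they satisfy $\PL_\Sigma(\HA)$ by Proposition~\ref{prop:charts}. Since $K_{w_0}=\{w_0\}$, each of them has label $t(w_0)$, and so refutes $\theta(A)$. Finally, if $\Box B$ holds in the $j$-th of these charts, then $B$ holds in the $l$-th for every $l<j$. Thus each reflection formula fails in at most one of them. Some chart therefore satisfies all $m$ reflection formulas, and hence $\theta(A)$, a contradiction.
\end{proof}

\begin{theorem}
$\TPL$ is \coNE-complete, and so are its parameter-free and variable-free fragments.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:tpl}, the upper bound follows by adding the reflexivity conditions to the procedure of Theorem~\ref{thm:upper}. The lower bounds follow from Theorem~\ref{thm:lower}, since $A\in\PL$ iff $\Box A\in\TPL$.
\end{proof}

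\section{Concluding remarks}

We have characterised the provability logic of $\HA$ by a G\"odel--Tarski translation over extensible tree models of exponential size, and deduced that it is \coNE-complete. The same holds for its $\Sigma_1$ variant and for the logic of true principles. In particular, unless $\textsc{ExpTime}=\NE$, none of these logics has a polynomial-time translation into unrestricted $\PDL$, as the logics of~\cite{SFJ26} do.

Two questions remain untouched by our arguments. The lower bound uses unboundedly many atoms, and we have not determined the complexity of the fragments with a fixed number of them. We have also used $\rhd$ only as a relation between formulas. Allowing it as a connective gives the preservativity logic of $\HA$~\cite{Iemhoff03}. Since preservativity statements are $\Pi_2$ rather than $\Sigma_1$, they cannot be treated as rigid formulas, and we do not know whether extensible models can be adapted to them.

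\end{document}
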